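# Phaseless inverse scattering with a reference ball, without superposition of incident waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Guo proved that an obstacle or a medium is determined at one frequency by three sets of phaseless far-field data, using a reference ball and superposed incident waves. Later fixed-frequency uniqueness theorems for such data also use superposition. We show that a suitably placed reference ball makes superposition unnecessary. The modulus of the far-field pattern for single plane waves determines the scatterer. So does the modulus for single point sources on a planar patch, which is a subset of one of Zhang and Guo's three data sets. The results hold at every fixed frequency, with arbitrarily small apertures and with all multiple scattering included.

## 1. Introduction

### Setting

Fix a wave number $k>0$ and let $S$ be the unit sphere in $\mathbb R^3$. The reference ball is $B=\{|x|<R\}$. The unknown scatterer lies in a compact set $K$ disjoint from $\overline B$. We treat both models of Zhang and Guo [1].

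* **Obstacles.** $D$ is a bounded open set with $C^2$ boundary and connected exterior, and $\overline D\subset K$. The boundary has a Lipschitz dissection into $\Gamma_D$ and $\Gamma_I$, either of which may be empty. The total field satisfies $u=0$ on $\Gamma_D$ and $\partial_Nu+\lambda u=0$ on $\Gamma_I$. Here $N$ is the outward normal, $\lambda\in C(\overline{\Gamma_I})$ and $\operatorname{Im}\lambda\ge0$. The ball is sound-soft.
* **Media.** The total field satisfies $\Delta u+k^2nu=0$, where $n\in L^\infty$, $\operatorname{Re}n>0$, $\operatorname{Im}n\ge0$ and $n=1$ outside $K\cup B$. In $B$ we have $n=n_0^2$, with a known constant $n_0>0$, $n_0\neq1$.

Two scatterers in the same model *coincide* if they have the same obstacle and boundary condition, or the same $n$.

Let $u^s(x,d)$ and $u^\infty(\hat x,d)$ be the scattered field and far-field pattern of the scatterer together with the ball, for the incident wave $e^{ikd\cdot x}$. Let $v^\infty(\hat x,z)$ be the far-field pattern of the scattered field for the point source $\Phi(x,z)=e^{ik|x-z|}/(4\pi|x-z|)$.

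### Previous results

Zhang and Guo [1] proved uniqueness from the three data sets
$$|u^\infty(\hat x,d_0)|,\qquad |v^\infty(\hat x,z)|,\qquad |u^\infty(\hat x,d_0)+v^\infty(\hat x,z)|\qquad(\hat x\in S,\ z\in\partial P).\tag{1}$$
Here $P$ is a convex polyhedron for which $k^2$ is not a Dirichlet eigenvalue. For media they assume $R<\pi/(2k(n_0+1))$.

The best plane-wave result I know is due to Xu, Zhang and Zhang [3]. They prove uniqueness from the two data sets
$$|u^\infty(\hat x,d)|,\qquad |u^\infty(\hat x,d)+u^\infty(\hat x,d_0)|\qquad(\hat x,d\in S),\tag{2}$$
when $K$ is a ball and $k^2$ is not a Dirichlet (for media, transmission) eigenvalue of $B$. For a restricted class of scatterers they need no ball [2]. Sun, Zhang and Guo [4] and Ji, Liu and Zhang [5] use other superpositions. Accounts of the subsequent literature are given in [6, 7].

Much less is known without superposition. The absence of a uniqueness theorem for general scatterers from $|u^\infty(\hat x,d)|$ alone is pointed out in [3, 8]. Reference objects are used with such data for numerical reconstruction in [8, 9]. Novikov and Sivkin [10] prove uniqueness with one sufficiently distant background scatterer, but use arbitrarily high frequencies. Fixed-frequency phase recovery from the modulus of the *total* field [11] concerns different data, in which the incident wave supplies the interference.

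### New results

**Theorem 1 (plane waves, large ball).** *Suppose that $K\cup\{0\}$ lies between two parallel planes at distance less than $R$. This holds, in particular, whenever $\operatorname{diam}K<R$. If two scatterers in $K$ satisfy*
$$|u_1^\infty(\hat x,d)|=|u_2^\infty(\hat x,d)|\quad\text{on a nonempty open subset of }S\times S,\tag{3}$$
*then they coincide.*

Some geometric hypothesis is necessary. For $|y|>2R$, the sound-soft obstacles $B+y$ and $B-y$ give the same phaseless data, because $B\cup(B-y)$ is a translate of $B\cup(B+y)$. So "less than $R$" cannot be replaced by "at most $2R$".

Call a scatterer *definite* if it is one of the following:

* a nonempty obstacle $D$ with $\Gamma_D=\emptyset$ or $\Gamma_I=\emptyset$;
* a medium with $n=1$ outside $D\cup B$, where $D\subset K$ is nonempty and open, and either $\operatorname{Re}(n-1)\ge c$ throughout $D$ or $\operatorname{Re}(n-1)\le-c$ throughout $D$, for some $c>0$.

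**Theorem 2 (plane waves, any radius).** *Let $R>0$ be arbitrary, and let $K$ be convex with $\operatorname{dist}(K,B)\ge\operatorname{diam}K$.*

(a) *At most two scatterers in $K$ share the same data (3).*

(b) *If $\operatorname{diam}K<2R$, the data determine the scatterer uniquely.*

(c) *A definite scatterer is uniquely determined among all scatterers in $K$, except possibly when the convex hull of $D$ has constant width $2R$. In particular, it is uniquely determined whenever $\operatorname{diam}D\ne2R$.*

**Theorem 3 (point sources, any radius and any distance).** *Suppose $K\subset\{x\cdot\nu>0\}$ for some $\nu\in S$. Let $H$ be a plane that meets the ray $\{-t\nu:t>0\}$ and misses the convex hull of $K\cup\{0\}$. For example, $H$ may be any plane $\{x\cdot\nu=-t\}$ with $t>0$. If two scatterers in $K$ satisfy*
$$|v_1^\infty(\hat x,z)|=|v_2^\infty(\hat x,z)|\quad\text{on a nonempty open subset of }S\times(H\setminus\overline B),$$
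*then they coincide.*

Theorems 1 and 2 use only the first data set in (2). Theorem 3 uses only the second data set in (1), on a small piece of one face of $P$. No eigenvalue condition or upper bound on $R$ is needed. To my knowledge, these are the first fixed-frequency uniqueness theorems for general obstacles and media from phaseless scattered far fields without superposition.

The price is a condition on the size or position of the ball and the sources. An experimenter can always meet it once a bounded region containing the scatterer is known. I do not know whether the second scatterer allowed in Theorem 2(a) ever occurs. No stability estimate is claimed.

### Method and standard facts

We continue the data to complex directions, where the known field of the ball dominates every term involving the unknown scatterer. Several ingredients have precedents.

* Itzykson and Martin [12] used the slow growth of the imaginary part of a spherically symmetric amplitude in phase-shift analysis.
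* The carriers of Section 2 are a form of the scattering support of Kusiak and Sylvester [13].
* The isolation of a cross term in Section 6 is the holographic idea used in [10, 14].
* Lemma 6 is a version of Ikehata's enclosure method [15].

We use the well-posedness of the direct problems [16, 17] and three standard facts.

* **(F1)** Mixed reciprocity: $4\pi v^\infty(\hat x,z)=u^s(z,-\hat x)$. See [16, Theorem 3.16] and [18, Theorem 2.2.4].
* **(F2)** The optical theorem: $\operatorname{Im}u^\infty(d,d)\ge\frac k{4\pi}\|u^\infty(\cdot,d)\|_{L^2(S)}^2$.
* **(F3)** If $u_1^\infty=u_2^\infty$ on $S\times S$, the scatterers coincide. See [16, Theorems 5.6 and 10.5], [17, Theorem 8.11] and [19, Theorem 6.26].

## 2. Complex directions

Let $Q=\{\omega\in\mathbb C^3:\omega\cdot\omega=1\}$, with the bilinear dot product, and let $e_\omega(x)=e^{ik\omega\cdot x}$. The manifold $Q$ is a connected complexification of $S$. A holomorphic function on $Q$ or $Q\times Q$ is therefore determined by its values on any nonempty open set of real points.

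Write $f^*(\omega)=\overline{f(\bar\omega)}$, and similarly for several variables. If $|f_1|=|f_2|$ on a nonempty open set of real points, then $f_1f_1^*=f_2f_2^*$ everywhere.

A holomorphic function $f$ on $Q$ is *carried by* a compact set $X\subset\mathbb R^3$ if, for every $\eta>0$,
$$|f(\omega)|\le C_\eta e^{\eta|\omega|}\max_X|e_\omega|.$$
This depends only on the convex hull of $X$. If $f$ is carried by $X$ and $g$ by $Y$, then $f^*$ is carried by $-X$ and $fg$ by $X+Y$. A holomorphic function on $Q\times Q$ is *carried by* $(X,Y)$ if, for every $\eta>0$,
$$|f(\theta,\omega)|\le C_\eta e^{\eta(|\theta|+|\omega|)}\max_X|e_\theta|\max_Y|e_\omega|.$$

For orthonormal vectors $\nu,\mu$, define a curve in $Q$ by
$$\gamma_{\nu,\mu}(\sigma)=\Big(\sigma+\frac1{4\sigma}\Big)\mu-i\Big(\sigma-\frac1{4\sigma}\Big)\nu,\qquad\sigma\in\mathbb C\setminus\{0\}.$$
For $|\sigma|=1/2$ it traces the real great circle through $\mu$ and $\nu$.

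The *rate* of a function $f(\sigma)$ at $\pm\infty$ is
$$\limsup_{\sigma\to\pm\infty}\frac{\log|f(\sigma)|}{k|\sigma|},\qquad\sigma\text{ real}.$$
It is *exact* if the limit exists. If $f$ is carried by a subset of $\{\alpha\le x\cdot\nu\le\beta\}$, then $f\circ\gamma_{\nu,\mu}$ has rate at most $\beta$ at $+\infty$ and at most $-\alpha$ at $-\infty$.

**Lemma 1.** (a) *Let $f$ be holomorphic in $\mathbb C\setminus\{0\}$, with $|f(\sigma)|\le Ce^{C|\sigma|}$ for $|\sigma|\ge1$. If its rates at $+\infty$ and $-\infty$ have negative sum, then $f=0$.*

(b) *A function on $Q$ that is carried by each of two compact sets strictly separated by a plane is zero.*

*Proof.* Part (a) is a classical theorem of Carlson type. After multiplication by $e^{c\sigma}$ with suitable real $c$, the function $f$ decays exponentially on both real half-axes. For large $M$, the Phragmén–Lindelöf principle in the two upper quadrants shows that $e^{iM\sigma}f$ is bounded in $\{\operatorname{Im}\sigma>0,\ |\sigma|>1\}$. The map $\sigma\mapsto\sigma+1/\sigma$ turns it into a bounded holomorphic function $g$ on the upper half-plane with $\int_{\mathbb R}\log|g(t)|\,(1+t^2)^{-1}dt=-\infty$. Hence $g=0$.

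For (b), let $\nu$ be the suitably oriented normal of the plane. By (a), the function vanishes on every curve $\gamma_{\nu,\mu}$, and hence on $S$. ∎

## 3. The field of the ball

We normalize the far-field pattern as
$$A(\theta,\omega)=4\pi u^\infty(-\theta,\omega).$$
Let $U^s_\omega$ and $A_0$ be the exterior scattered field and the normalized far-field pattern of the ball alone. Let $P_l$ be the Legendre polynomials, and $j_l$, $h_l=h_l^{(1)}$ the spherical Bessel and Hankel functions. Separation of variables gives
$$U^s_\omega(x)=F_{|x|}(\hat x\cdot\omega),\qquad F_r(t)=\sum_{l\ge0}(2l+1)i^lT_lh_l(kr)P_l(t),$$
$$A_0(\theta,\omega)=F_\infty(-\theta\cdot\omega),\qquad F_\infty(t)=\frac{4\pi}{ik}\sum_{l\ge0}(2l+1)T_lP_l(t).$$
With $\rho=kR$, the coefficients for the sound-soft and the penetrable ball are, respectively,
$$T_l=-\frac{j_l(\rho)}{h_l(\rho)},\qquad T_l=-\frac{n_0j_l'(n_0\rho)j_l(\rho)-j_l(n_0\rho)j_l'(\rho)}{n_0j_l'(n_0\rho)h_l(\rho)-j_l(n_0\rho)h_l'(\rho)}.$$
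In both cases $T_l=-p/(p+iq)$ with $p,q$ real, so $-\operatorname{Re}T_l=|T_l|^2$.

**Lemma 2.** (a) *$F_r(t)$ is holomorphic for $\operatorname{Re}r>0$ and $t\in\mathbb C$. For $r$ in a compact subset of $(0,\infty)$ and every $\eta>0$,*
$$|F_r(t)|\le C_\eta\exp\Big(\frac{kR^2}r\max(0,-\operatorname{Im}t)+\eta|t|\Big).$$

(b) *For $r>0$, we have $\log|F_r(-iy)|\sim kR^2y/r$ as $y\to+\infty$.*

(c) *$F_\infty$ is entire, $|F_\infty(t)|\le Ce^{C|t|^{1/2}}$, and $\log|F_\infty(t)|\sim kR\sqrt{2t}$ as $t\to+\infty$. For real $t$, we have $|\operatorname{Im}F_\infty(t)|\le Ce^{C|t|^{1/4}}$.*

*Proof.* **Coefficients.** Let the order $s$ tend to infinity in a sector $|\arg s|\le\psi<\pi/2$. Locally uniformly in $\operatorname{Re}x>0$,
$$j_s(x)=\frac{\sqrt\pi\,(x/2)^s}{2\Gamma(s+\frac32)}\Big(1-\frac{x^2}{4s}+O(s^{-2})\Big),\qquad h_s(x)=\frac{\Gamma(s+\frac12)}{2i\sqrt\pi}\Big(\frac2x\Big)^{s+1}\big(1+O(s^{-1})\big).$$
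The first formula comes from the power series. For the second, use $H^{(1)}_m=(J_{-m}-e^{-i\pi m}J_m)/(i\sin\pi m)$ with $m=s+\frac12$. If $m$ is at distance at least $1/4$ from the integers, the power series and the reflection formula for $\Gamma$ give the claim. The $J_m$ term is smaller by a factor $O(C^{|m|}|\Gamma(m)|^{-2})$. The maximum principle in $m$ covers the remaining discs.

By Cauchy's estimates we may differentiate in $x$. This gives
$$xj_s'/j_s=s-x^2/(2s)+O(s^{-2}),\qquad xh_s'/h_s=-s+O(1).$$
For the penetrable ball, therefore,
$$T_s=-\frac{j_s(\rho)}{h_s(\rho)}\cdot\frac{(1-n_0^2)\rho^2}{4s^2}\big(1+O(s^{-1})\big).$$
Put $p=0$ for the sound-soft ball and $p=2$ for the penetrable ball. With constants $c_1,c_2\ne0$ we obtain
$$(2s+1)T_sh_s(kr)=\varphi_r(s)\frac{(kR^2/(2r))^s}{\Gamma(s+1)},\qquad\varphi_r(s)=\frac{c_1}r s^{1/2-p}\big(1+O(s^{-1})\big),\tag{4}$$
$$(2l+1)T_l=c_2\,l^{1-p}\frac{(kR/2)^{2l}}{(l!)^2}\big(1+O(l^{-1})\big).\tag{5}$$
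The function $\varphi_r$, defined by the first equation in (4), is holomorphic for large $s$ in the sector.

We also use Laplace's formula
$$P_l(t)=\frac1\pi\int_0^\pi\big(t+\sqrt{t^2-1}\cos\phi\big)^l\,d\phi,$$
with the root chosen so that $|\sqrt{t^2-1}-t|\le1$. It gives $|P_l(t)|\le(2|t|+1)^l$. With (4) and (5), this proves the holomorphy statements.

**The bound in (a).** Let $g(\zeta)=\sum_l\varphi_r(l)\zeta^l$ for $|\zeta|<1$. We continue $g$ by Lindelöf's method. For a large integer $l_0$, let $L$ be the positively oriented boundary of the sector $|\arg(s-l_0+\frac12)|\le\psi$. For $|\zeta|<1$ and $\zeta\notin[0,1)$, the residue theorem gives
$$\sum_{l\ge l_0}\varphi_r(l)\zeta^l=\frac1{2i}\int_L\varphi_r(s)\frac{(-\zeta)^s}{\sin\pi s}\,ds.$$
The integrand is bounded by $C|s|^{1/2}|\zeta|^{\operatorname{Re}s}e^{-(\pi-|\arg(-\zeta)|)|\operatorname{Im}s|}$. So the integral is holomorphic in the region $\log|\zeta|<(\pi-|\arg(-\zeta)|)\tan\psi$. Letting $\psi\uparrow\pi/2$, we see that $g$ extends to $\mathbb C\setminus[1,\infty)$. The extension is bounded on compact sets, locally uniformly in $r$.

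Now write
$$G(w):=\sum_l\varphi_r(l)\frac{w^l}{l!}=\frac1{2\pi i}\oint e^{wv}g(1/v)\frac{dv}v.$$
Shrinking the contour towards $[0,1]$ gives $|G(w)|\le C_\eta e^{\max(0,\operatorname{Re}w)+\eta|w|}$. By Laplace's formula, $F_r(t)$ is an average of values of $G$ at points
$$\frac{ikR^2}{2r}\,t\,(1+\cos\phi)+O(1).$$
This proves (a).

**Parts (b) and (c).** The zeros of $P_l$ lie symmetrically in $(-1,1)$, and its leading coefficient is at least $2^l/(2l+1)$. Hence
$$i^lP_l(-iy)\ge\frac{(2y)^l}{2l+1}\quad(y>0),\qquad P_l(t)\ge\frac{(2t-2)^l}{2l+1}\quad(t>1).$$
By (4) and (5), after each series is divided by a nonzero constant, its coefficients have arguments tending to zero. Taking real parts therefore gives lower bounds with no cancellation, apart from finitely many terms of polynomial size.

Stirling's formula gives $\sum_{l\ge l_0}l^q(Y^l/l!)^m=e^{mY(1+o(1))}$ as $Y\to+\infty$, for fixed $l_0\geq1$, $q$ and $m\geq1$. The case $m=1$, together with (a), proves (b). The case $m=2$, with the upper and lower bounds on $P_l$, proves the two claims about $|F_\infty|$. For real $t$,
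$$\operatorname{Im}F_\infty(t)=\frac{4\pi}k\sum_l(2l+1)|T_l|^2P_l(t),$$
and the case $m=4$ proves the last claim. ∎

We apply (c) along the curves
$$\theta=\gamma_{\nu,\mu}(\kappa\sigma),\qquad\omega=\gamma_{\nu,\mu'}(\kappa'\sigma),\qquad\kappa,\kappa'>0,\quad\mu\ne\mu'.\tag{6}$$
For real $\sigma$, the number $-\theta\cdot\omega$ is real and asymptotic to $\kappa\kappa'(1-\mu\cdot\mu')\sigma^2$. So at both $+\infty$ and $-\infty$,
$$A_0\text{ and }A_0^*\text{ have exact rate }R\sqrt{2\kappa\kappa'(1-\mu\cdot\mu')},\qquad A_0-A_0^*\text{ has rate}\le0.\tag{7}$$

## 4. Adding the unknown scatterer

Let $\Omega$ be a bounded open neighbourhood of $K$ with $\overline\Omega\cap\overline B=\emptyset$. It may be taken as close to $K$ as we wish. Put
$$\Omega'=\{0\}\cup\{R^2x/|x|^2:x\in\overline\Omega\},\qquad\Sigma=\operatorname{conv}(\overline\Omega\cup\{0\}).$$
Then $\Omega'\subset\Sigma$. Choose $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $K$.

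Let $f$ be a bounded solution of the Helmholtz equation in $\Omega$. Let $w_f$ be the radiating field such that $f+w_f$ satisfies the conditions imposed by the unknown scatterer and $w_f$ satisfies those imposed by the ball. For media this means $(\Delta+k^2n)w_f=-k^2(n-1)1_Kf$. For two bounded solutions $f,g$ define
$$\mathcal T(g,f)=\int g\,[\Delta,\chi]w_f\,dx.$$
By well-posedness, $|\mathcal T(g,f)|\le C\sup_\Omega|g|\sup_\Omega|f|$.

**Lemma 3.** *With $U_\omega=e_\omega+U^s_\omega$, we have*
$$A=A_0+W,\qquad W(\theta,\omega)=\mathcal T(U_\theta,U_\omega).$$
*As functions of $\omega\in Q$ with values in $C(\overline\Omega)$, $e_\omega$ is carried by $\overline\Omega$ and $U^s_\omega$ is carried by $\Omega'$. In particular, $W$ is holomorphic on $Q\times Q$ and carried by $(\Sigma,\Sigma)$.*

*Proof.* The field $(1-\chi)w_f$ solves the problem for the ball alone, with right-hand side $-[\Delta,\chi]w_f$. Apply Green's identity to this field and $U_\theta$, for real $\theta$. The term on $\partial B$ vanishes because both fields satisfy the conditions of the ball. At infinity only the plane wave in $U_\theta$ contributes. Thus
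$$4\pi w_f^\infty(-\theta)=\mathcal T(U_\theta,f).\tag{8}$$
The total field for the incident wave $e_\omega$ is $U_\omega+w_{U_\omega}$, which gives the formula for $A$.

For complex $\omega\in Q$, the series $U^s_\omega$ still solves the Helmholtz equation, by analytic continuation. With $x'=R^2x/|x|^2$, Lemma 2(a) gives
$$|U^s_\omega(x)|\le C_\eta e^{\eta|\omega|}\max(1,|e_\omega(x')|),\qquad x\in\overline\Omega.$$
This is the claim about $U^s_\omega$. The claim about $e_\omega$ holds by definition. ∎

Thus only the centre of the ball, and not the ball itself, enters the carrier of $W$.

## 5. Proof of Theorem 1

**Lemma 4.** *Let $X$ be a compact set that contains $0$ and has width $\delta<R$ in some direction $\nu$. Let $W_1,W_2$ be carried by $(X,X)$. If $|A_0+W_1|=|A_0+W_2|$ on $S\times S$, then either*
$$A_0+W_2=A_0+W_1\qquad\text{or}\qquad A_0+W_2=(A_0+W_1)^*.$$

*Proof.* Put $E=W_2-W_1$ and $V=E+E^*$. Expanding the equality of squared moduli gives, on $Q\times Q$,
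$$A_0V=(A_0-A_0^*)E+W_1W_1^*-W_2W_2^*.$$
Restrict this identity to the curve (6) with $\kappa=1$. Both $X$ and $X-X$ lie in $\{|x\cdot\nu|\le\delta\}$. By (7), the right side has rate at most $\delta(1+\kappa')$ at both ends. So $V$ has rate at most
$$\delta(1+\kappa')-R\sqrt{2\kappa'(1-\mu\cdot\mu')}$$
at both ends. For $\kappa'=1$ and $\mu'=-\mu$ this equals $2\delta-2R<0$. It stays negative when $\kappa'$ is near $1$ and $\mu\cdot\mu'$ is near $-1$.

By Lemma 1(a), $V$ vanishes on all these curves. Holomorphy in $\kappa'$ then gives $V(\gamma_{\nu,\mu}(\sigma),\gamma_{\nu,\mu'}(\sigma'))=0$ for all $\sigma,\sigma'\neq0$. The corresponding pairs of great circles cover a nonempty open subset of $S\times S$. Hence $V=0$.

On $S\times S$, the functions $A_0+W_j$ therefore have equal real parts and equal moduli. Their imaginary parts are real-analytic and have equal squares, so they agree up to one global sign. ∎

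*Proof of Theorem 1.* If $\operatorname{diam}K<R$, choose $\nu$ orthogonal to some point of $K$. Then $K\cup\{0\}$ has width less than $R$ in the direction $\nu$, as the theorem asserts.

Choose $\Omega$ so that $\Sigma$ also has width less than $R$ in some direction. By analyticity, (3) holds on all of $S\times S$. Lemmas 3 and 4 give $u_2^\infty=u_1^\infty$ or $u_2^\infty=\overline{u_1^\infty}$. In the second case $\operatorname{Im}u_1^\infty(d,d)+\operatorname{Im}u_2^\infty(d,d)=0$ for all $d$, so both patterns vanish by (F2). In either case $u_1^\infty=u_2^\infty$, and (F3) applies. ∎

## 6. Proof of Theorem 2

By Theorem 1 we may assume $\operatorname{diam}K\ge R$. Let $y_0$ be the point of $K$ nearest the origin, and let $\nu=y_0/|y_0|$. Then $|y_0|\ge R+\operatorname{diam}K\ge2R$. Since $K$ is convex, we can choose $\Omega$ with
$$\overline\Omega\subset\{\alpha\le x\cdot\nu\le\alpha+\delta\},$$
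where $\alpha$ and $\delta$ are as close as we wish to $|y_0|$ and $\operatorname{diam}K$. Put $\varepsilon=R^2/\alpha$. Because $R^2/|y_0|\le R/2$, we may arrange that
$$\Omega'\subset\{|x|\le\varepsilon,\ x\cdot\nu\ge0\},\qquad\varepsilon<R,\qquad\alpha-\varepsilon>\max(\delta,\varepsilon).\tag{9}$$
For part (b) we also arrange that $\delta<2R$.

Write $A=a+b+c+g$, where
$$a=A_0+\mathcal T(U^s_\theta,U^s_\omega),\quad b=\mathcal T(e_\theta,U^s_\omega),\quad c=\mathcal T(U^s_\theta,e_\omega),\quad g=\mathcal T(e_\theta,e_\omega).$$
The functions $a-A_0$, $b$, $c$, $g$ are carried by $(\Omega',\Omega')$, $(\overline\Omega,\Omega')$, $(\Omega',\overline\Omega)$, $(\overline\Omega,\overline\Omega)$, respectively. By Lemma 2(c), $A_0$ is carried by $\{0\}$ in either variable when the other is fixed.

### Step 1. Splitting the intensity

**Lemma 5.** *Let $f_j,q_j$ $(j=1,2)$ be holomorphic on $Q\times Q$. Suppose that in one specified variable, for each real value of the other, $f_j$ is carried by $\Omega'$ and $q_j$ by $\overline\Omega$. If $|f_1+q_1|=|f_2+q_2|$ on $S\times S$, then $q_1f_1^*=q_2f_2^*$. Moreover, either $|f_2|\equiv|f_1|$ or $|f_2|\equiv|q_1|$ on $S\times S$.*

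*Proof.* The difference $q_1f_1^*-q_2f_2^*$ is carried by a subset of $\{x\cdot\nu\ge\alpha-\varepsilon\}$. By hypothesis it is also a linear combination of the terms $f_jf_j^*$, $q_jq_j^*$ and $f_jq_j^*$. These are carried by a subset of $\{x\cdot\nu\le\max(\delta,\varepsilon)\}$. By (9) and Lemma 1(b), the difference is zero.

So the pairs $(|f_j|^2,|q_j|^2)$, $j=1,2$, have the same product and the same sum. Hence $(|f_2|^2-|f_1|^2)(|f_2|^2-|q_1|^2)=0$ on $S\times S$. By analyticity, one factor vanishes identically. ∎

### Step 2. Growth of the four terms

Use the curves (6) with $\mu'=-\mu$, $\kappa'=1/\kappa$ and $\kappa\in\{R/\alpha,\,1,\,\alpha/R\}$. Along them $A_0$ and $A_0^*$ have exact rate $2R$. The functions $a-A_0$ and $a^*-A_0^*$ have rate at most $\varepsilon(\kappa+1/\kappa)<2R$. Hence
$$aa^*\text{ has exact rate }4R.\tag{10}$$
Since $\Omega'\subset\{|x|\le\varepsilon\}$, this remains true with any unit vector in place of $\nu$. In particular $a\not\equiv0$. Also $a+b\not\equiv0$, since otherwise Lemma 1(b) in the variable $\theta$ would give $a\equiv0$.

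For $\kappa=R/\alpha$, the rate of $bb^*$ is at most $\delta\kappa+\varepsilon/\kappa<2R$. The same bound holds for $cc^*$ with $\kappa=\alpha/R$. For $\kappa=1$, the rate of $gg^*$ is at most $2\delta$. So for any two scatterers in $K$, on $S\times S$,
$$|a_2|\not\equiv|b_1|,\qquad|a_2|\not\equiv|c_1|,\qquad\text{and}\quad|a_2|\not\equiv|g_1|\ \text{ if }\delta<2R.\tag{11}$$

### Step 3. An optical theorem for $a$

We claim that, for real $\omega$,
$$\operatorname{Im}a(-\omega,\omega)\ge\frac k{16\pi^2}\|(a+b)(\cdot,\omega)\|^2_{L^2(S)}.\tag{12}$$
Let $p=U^s_\omega+w_{U^s_\omega}$. This radiating field satisfies the conditions of the unknown scatterer, while $e_\omega+p$ satisfies those of the ball. By (8), $4\pi p^\infty(-\theta)=(a+b)(\theta,\omega)$. Green's identity for $(1-\chi)p$ and $e_\theta$ outside $B$ gives
$$4\pi p^\infty(-\theta)=\int_{\partial B}(p\,\partial_re_\theta-e_\theta\,\partial_rp)+\int e_\theta[\Delta,\chi]p\,dx.$$
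The last integral is $b(\theta,\omega)$, because $\int e_\theta(\Delta+k^2)(\chi U^s_\omega)\,dx=0$. So the integral over $\partial B$ is $a(\theta,\omega)$.

Both $e_\omega$ and $e_\omega+p$ have zero energy flux through $\partial B$. Therefore
$$\operatorname{Im}\int_{\partial B}\bar p\,\partial_rp=\operatorname{Im}\int_{\partial B}(p\,\partial_r\bar e_\omega-\bar e_\omega\,\partial_rp)=\operatorname{Im}a(-\omega,\omega).$$
The left side equals $k\|p^\infty\|^2$ plus the absorbed energy, which is $\int_{\Gamma_I}\operatorname{Im}\lambda\,|p|^2$ or $k^2\int_K\operatorname{Im}n\,|p|^2$. This energy is nonnegative, which proves (12).

### Step 4. Parts (a) and (b)

Suppose $|A_1|=|A_2|$ on $S\times S$. Lemma 5 in the variable $\omega$ gives
$$(c_1+g_1)(a_1+b_1)^*=(c_2+g_2)(a_2+b_2)^*,\tag{13}$$
together with one of the alternatives
$$\text{(I)}\quad|a_2+b_2|\equiv|a_1+b_1|,\qquad\qquad\text{(II)}\quad|a_2+b_2|\equiv|c_1+g_1|.$$

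We show that (I) forces the scatterers to coincide. Lemma 5 in the variable $\theta$, with (11), gives $b_1a_1^*=b_2a_2^*$ and $|a_1|\equiv|a_2|$. Lemma 4 applies with $X=\Omega'$, whose width in the direction $\nu$ is at most $\varepsilon<R$. So $a_2=a_1$ or $a_2=a_1^*$.

If $a_2=a_1^*$, then (12) gives $a_1+b_1\equiv0$, contrary to Step 2. Hence $a_1=a_2$. Cancelling nonzero factors gives first $b_1=b_2$ and then, by (13), $c_1+g_1=c_2+g_2$. Thus $A_1=A_2$, and (F3) applies.

Now suppose scatterers 2 and 3 have the same data as scatterer 1 and both differ from it. Both satisfy (II), so $|a_2+b_2|\equiv|a_3+b_3|$. This is (I) for the pair 2, 3, so these two coincide. This proves (a).

If (II) holds, Lemma 5 in the variable $\theta$ and (11) give
$$a_2a_2^*=g_1g_1^*.\tag{14}$$
By (11) this is impossible when $\delta<2R$. This proves (b).

### Step 5. Part (c)

**Lemma 6.** *Let the scatterer be definite, and let $\nu,\mu$ be any orthonormal vectors. Along $\theta=\gamma_{\nu,-\mu}(\sigma)$, $\omega=\gamma_{\nu,\mu}(\sigma)$, the function $g$ has exact rate $2\max_{\overline D}x\cdot\nu$ at $+\infty$.*

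*Proof.* For real $\sigma$ we have $e_\theta=\bar e_\omega$. Let $\|\cdot\|$ be the norm of $H^1(D)$ for obstacles and of $L^2(D)$ for media. Since $D$ is open, $\|e_\omega\|^2$ has the stated exact rate. Put $f=e_\omega/\|e_\omega\|$ and $w=w_f$. It suffices to show that $|\mathcal T(\bar f,f)|$ stays between two positive constants as $\sigma\to+\infty$.

*Media.* The mass of $|f|^2$ concentrates at a supporting plane of $D$, so $f\rightharpoonup0$ in $L^2(D)$. The solution operator maps $L^2(D)$ boundedly into $H^2_{\rm loc}$, so $w\to0$ in $L^2(D)$. Integrating $(\Delta+k^2)(\chi w)$ against $\bar f$ gives
$$\mathcal T(\bar f,f)=k^2\int_D(n-1)(f+w)\bar f=k^2\int_D(n-1)|f|^2+o(1).$$
The sign condition on $\operatorname{Re}(n-1)$ proves the claim.

*Obstacles.* Since $|\nabla f|=k|\omega||f|$, we have $\|f\|_{L^2(D)}\to0$ and hence $f\rightharpoonup0$ in $H^1(D)$. By well-posedness, $w\rightharpoonup0$ in $H^1(G)$, where $G$ is the part of the exterior domain inside any fixed large sphere. By compactness, the $L^2$ norms of $f$, $w$ and their traces on $\partial D$ tend to zero. By interior regularity, $w\to0$ in $C^1$ on the large sphere. Green's formula now gives
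$$I:=\int_{\partial D}\bar f\,\partial_Nf=1+o(1),\qquad J:=-\int_{\partial D}\bar w\,\partial_Nw=\int_G|\nabla w|^2+o(1),$$
and $J$ is bounded. It also gives
$$\mathcal T(\bar f,f)=\int_{\partial D}(w\,\partial_N\bar f-\bar f\,\partial_Nw).$$
For the Dirichlet condition, $w=-f$ on $\partial D$, so this equals $-\bar I-J$. For the impedance condition, $\partial_Nw=-\partial_Nf-\lambda(f+w)$, so it equals $I+\bar J+o(1)$. In both cases the claim follows. ∎

Suppose scatterer 1 is definite and a different scatterer has the same data. Then (14) holds. For real $\sigma$ we have $\overline{\gamma_{\nu,\mu}(\sigma)}=\gamma_{-\nu,\mu}(\sigma)$. Lemma 6, applied to $\nu$ and $-\nu$, shows that the exact rate of $g_1g_1^*$ is twice the width of $D_1$ in the direction $\nu$. By (10) and (14), this width is $2R$ for every $\nu$. A set of constant width $2R$ has diameter $2R$. This proves (c). ∎

## 7. Proof of Theorem 3

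The idea is to move the source to a complex point $z$ with $z\cdot z$ close to zero. Its image $R^2z/(z\cdot z)$ under inversion in the sphere is then far away, so even a small ball acts as a very large reference object.

Choose $\Omega$ so that $\overline\Omega\subset\{x\cdot\nu>0\}$ and $H\cap\Sigma=\emptyset$. The set $H\setminus\overline B$ is connected. By (F1) and analyticity,
$$|u_1^s(z,d)|=|u_2^s(z,d)|\qquad\text{for all }z\in H\setminus\overline B,\ d\in S.\tag{15}$$

### Step 1. Complex source points

Let $\mathcal U=\{z\in\mathbb C^3:\nu\cdot\operatorname{Re}z+|\operatorname{Im}z|<0\}$. On this convex set $\operatorname{Re}(z\cdot z)>0$, so $r=\sqrt{z\cdot z}$ is holomorphic with $\operatorname{Re}r>0$. By Lemma 2(a), the field of the ball extends holomorphically to $\mathcal U\times Q$ as
$$U^s(z,\omega)=F_r(z\cdot\omega/r).$$

For real $\xi\perp\nu$, put $m(\xi)=\sqrt{1-|\xi|^2}$, taken nonnegative or positive imaginary, and put $\theta(\xi)=\xi+m(\xi)\nu\in Q$. Weyl's plane-wave expansion reads
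$$\Phi(z,y)=\frac{ik}{8\pi^2}\int_{\nu^\perp}e^{ik\theta(\xi)\cdot(y-z)}\frac{d\xi}{m(\xi)},\qquad(y-z)\cdot\nu>0.$$
Insert it into Green's representation of $u_j^s-U^s$ on a large sphere. For real $\omega$, and real $z$ with $z\cdot\nu$ sufficiently negative, we obtain $u_j^s=U^s+w_j$, where
$$w_j(z,\omega)=\frac{ik}{8\pi^2}\int_{\nu^\perp}W_j(\theta(\xi),\omega)\,e^{-ik\theta(\xi)\cdot z}\frac{d\xi}{m(\xi)}.$$

Since $\Sigma\subset\{x\cdot\nu\ge0\}$, we have $\max_\Sigma|e_{\theta(\xi)}|=1$. Also, locally uniformly in $z$,
$$|e^{-ik\theta(\xi)\cdot z}|\le C\exp\big(k|\xi|(\nu\cdot\operatorname{Re}z+|\operatorname{Im}z|)\big).$$
By Lemma 3, the integral therefore defines a holomorphic function on $\mathcal U\times Q$, and $w_j(z,\cdot)$ is carried by $\Sigma$ for each $z\in\mathcal U$. By analyticity, $U^s+w_j$ agrees with $u_j^s$ at all real points of $\mathcal U\setminus\overline B$. We write $u_j^s$ for this extension too.

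### Step 2. Recovering the phase on a line

Call a line $\ell\subset H$ *good* if its point $z_\ell$ nearest the origin satisfies $z_\ell\cdot x<0$ for all $x\in\overline\Omega$. Good lines form an open set. They exist: take a line in $H$ perpendicular to $\nu$ through the point where $H$ meets the ray.

We claim that for a good line $\ell$,
$$u_1^s(z,d)=u_2^s(z,d)\qquad\text{for }z\in\ell\setminus\overline B,\ d\in S,\ d\perp\ell.\tag{16}$$
Step 1 used only that $\overline\Omega\subset\{x\cdot\nu>0\}$, so we may apply it with $\nu=-z_\ell/|z_\ell|$. Then $\ell=-\tau\nu+\mathbb R\mu'$, where $\tau>0$ and $\nu,\mu,\mu'$ is an orthonormal basis. Choose $\beta$ with $\Sigma\subset\{0\le x\cdot\nu\le\beta\}$.

Put $E=u_2^s-u_1^s=w_2-w_1$. By (15) and analytic continuation,
$$E^*u_2^s=-E\,(u_1^s)^*\tag{17}$$
for all $\omega\in Q$ and all $z=-\tau\nu+\zeta\mu'$ with $|\operatorname{Im}\zeta|<\tau$. The star now conjugates both $z$ and $\omega$.

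Take $\zeta=it$ with $0<t<\tau$, and $\omega=\gamma_{\nu,\mu}(\sigma)$. Then $r=\sqrt{\tau^2-t^2}$ is real and positive. For real $\sigma$ put $y=-\frac\tau r\big(\sigma-\frac1{4\sigma}\big)$, so that
$$U^s=F_r(-iy),\qquad(U^s)^*=\overline{F_r(iy)}.$$
As $\sigma\to-\infty$, Lemma 2 and Step 1 give the following rates:

* $U^s$ has exact rate $R^2\tau/r^2$;
* $(U^s)^*$, $w_j$ and $E$ have rate at most $0$;
* $w_j^*$ has rate at most $\beta$.

So $u_2^s$ has exact rate $R^2\tau/r^2$, and $(u_1^s)^*$ has rate at most $\beta$. By (17), the rate of $E^*$ at $-\infty$ is at most
$$\beta-\frac{R^2\tau}{\tau^2-t^2}.$$
This is negative for $t$ close to $\tau$. At $+\infty$ the rate of $E^*$ is at most $0$, since $E^*(z,\cdot)$ is carried by $-\Sigma$.

By Lemma 1(a), $E^*(-\tau\nu+it\mu',\gamma_{\nu,\mu}(\sigma))=0$ for all $\sigma\neq0$ and all $t$ in an interval. By holomorphy in $\zeta$, the same holds throughout the strip $|\operatorname{Im}\zeta|<\tau$. Taking $\zeta$ real and $|\sigma|=1/2$ gives (16).

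### Step 3. Conclusion

Fix a good line $\ell_0$, a point $z_0\in\ell_0\setminus\overline B$, and a direction $d_0\perp\ell_0$ that is not normal to $H$. For $(z,d)\in H\times S$ near $(z_0,d_0)$, the line in $H$ through $z$ perpendicular to $d$ is close to $\ell_0$, and is therefore good. By (16) and analyticity, $u_1^s=u_2^s$ on $(H\setminus\overline B)\times S$.

Fix $d\in S$ and put $v=u_2^s(\cdot,d)-u_1^s(\cdot,d)$. Let $Mx=M_0x+x_H$ be the reflection in $H$, with linear part $M_0$. The function $v+v\circ M$ has zero Cauchy data on the distant part of $H$, so it vanishes outside a large ball. Put $f(\theta)=4\pi v^\infty(-\theta)=(W_2-W_1)(\theta,d)$. Taking far fields gives
$$f(\theta)=-e^{ik\theta\cdot x_H}f(M_0\theta).$$
So $f$ is carried both by $\Sigma$ and by $M\Sigma$. The plane $H$ strictly separates these sets, and Lemma 1(b) gives $f=0$. Thus $u_1^\infty=u_2^\infty$, and the scatterers coincide by (F3). ∎
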